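\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\Str}{\mathrm{Str}\,}
\newcommand{\order}{\mathcal{O}}

\begin{document}

\title{Partially Quenched ChPT to All Loops\\ in the Valence Chiral Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Partially quenched Chiral Perturbation Theory (PQChPT) is solved to all loop orders at leading power in a common valence quark mass, for arbitrary fixed sea quark masses. The two-point functions in this limit are shown to equal those of the two-dimensional sinh-Gordon model, with a coupling set by the topological susceptibility of QCD. The known solution of that model gives closed expressions for the meson mass, the decay constant, the quark condensate and the Dirac spectral density. The residue of the double pole is obtained to all orders as well. The results are checked against the existing two-loop calculations, and the enhanced logarithms of the meson mass at three loops are determined.
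\end{abstract}

\section{Introduction}
\label{intro}

This paper extends the two-loop results of PQChPT to all loop orders in the region where the valence quarks are much lighter than the sea quarks. The meson masses and decay constants were computed at one loop in Refs.~\cite{BG2,Sharpe97,SS} and at two loops in Refs.~\cite{BDL1,BL1,BL2,BDL2}. The residue of the double pole was computed at two loops in Ref.~\cite{BD}. This work is summarized by Bijnens, Danielsson and L\"ahde in Ref.~\cite{talk}. To our knowledge, three-loop results exist only in unquenched ChPT, see e.g.\ Refs.~\cite{BHT,threeloop}.

The partially quenched expressions contain enhanced logarithms, which diverge when the valence mass $m_v$ vanishes at fixed sea masses~\cite{Sharpe97}. No fixed order describes that limit. In the fully quenched theory~\cite{BG1}, Sharpe summed the leading logarithms and found $M^2\propto m_v^{1/(1+\delta)}$, first from a class of diagrams and then from the renormalization group~\cite{Sharpe92}. Osborn, Toublan and Verbaarschot observed at one loop that the partially quenched logarithm in the condensate is the quenched one, evaluated with the topological susceptibility of the full theory~\cite{OTV}. Here \emph{all} diagrams that survive in the limit are summed. This gives the exponent to all orders in the sea masses, and the amplitudes in closed form. The main new step is the equivalence with a two-dimensional model. Dimensional reduction itself~\cite{AIM,PS} and the exact results for that model~\cite{Zam95,Zam00,DdV,KW,BK} are taken from the literature.

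The paper is organized as follows. Sect.~\ref{results} fixes the notation and states the results. The sea mesons are removed in Sect.~\ref{sea}, the leading diagrams are identified in Sect.~\ref{counting}, and they are summed in Sects.~\ref{reduction} and~\ref{solution}. Sect.~\ref{loops} contains the comparison at two loops and the results at three loops.

\section{Partially Quenched ChPT with Light Valence Quarks}
\label{results}

We work in infinite Euclidean space with dimensional regularization. There are $N$ sea quarks with arbitrary positive masses, and $n\geq2$ valence quarks and $n$ ghost quarks of mass $m_v$. The theory is PQChPT on $SU(n+N|n)$~\cite{SS}, with Lagrangians of all orders and arbitrary low-energy constants (LECs). The lowest order LECs are $F\approx 90$~MeV and $B$, and $\chi_v=2Bm_v$.

The valence condensate is $\Sigma_v=-\langle\bar q_1q_1\rangle$, and the valence densities are $S_{ij}=\bar q_iq_j$ and $P_{ij}=\bar q_i i\gamma_5q_j$. The Fourier transforms of $\langle P_{12}P_{21}\rangle$ and $\langle P_{11}P_{22}\rangle$ are called $C_P(k^2)$ and $D_P(k^2)$. The functions $C_S$ and $D_S$ are defined in the same way, with vacuum expectation values subtracted. The meson mass $M$, the decay constant $F_v$ and the residue $\mathcal D$ of the double pole appear as
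\begin{equation}
\label{poles}
C_P=\frac{F_v^2M^4}{2m_v^2}\,\frac{1}{k^2+M^2}+\cdots,\qquad
D_P=\frac{F_v^2M^4}{2m_v^2}\,\frac{\mathcal D}{(k^2+M^2)^2}+\cdots,
\end{equation}
where the axial Ward identity has been used.

The limit of interest is $\chi_v\to0$ with the sea masses and $k^2/\chi_v$ fixed. The sign $\simeq$ means that, \emph{at every order of the chiral expansion}, the two sides agree at the leading power of $\chi_v$, including all logarithms and constants. The omitted terms carry at least one more power of $\chi_v$, multiplied by powers of $\ln\chi_v$.

It will be shown that the sea masses and the LECs enter only through three quantities, all independent of $m_v$. One is the topological susceptibility $\chi_t$ of the unquenched theory. The other two are matching constants $F_*$ and $B_*(\mu)$, which equal $F$ and $B$ at lowest order. Define
\begin{equation}
\label{delta}
\delta=\frac{\chi_t}{8\pi^2F_*^4},\qquad
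\kappa=\frac{\delta}{1+\delta},\qquad
M_0^2=\mu^2\left(\frac{2B_*(\mu)\,m_v}{\mu^2}\right)^{1/(1+\delta)},
\end{equation}
where $M_0$ does not depend on the scale $\mu$. The main result is
\begin{gather}
\label{main1}
M^2\simeq f(\delta)\,M_0^2,\qquad
F_v^2\simeq Z(\delta)\,F_*^2,\qquad
2m_v\Sigma_v\simeq F_*^2M^2\,\frac{\pi\kappa}{\sin\pi\kappa},\\
\label{main2}
D_{P,S}(k^2)\simeq\frac{2\chi_t}{F_*^2}\,\frac{dC_{P,S}}{dk^2},\qquad
\mathcal D\simeq-\frac{2\chi_t}{F_*^2},
\end{gather}
with the universal functions
\begin{align}
\label{f}
f(\delta)&=\frac{\pi\,(2e^{\gamma_E})^{2\kappa}}
{\Gamma^2\!\left(\frac{1-\kappa}{2}\right)\Gamma^2\!\left(1+\frac{\kappa}{2}\right)}
\left[\frac{\Gamma(1+\delta)}{\Gamma(1-\delta)}\right]^{1-\kappa},\\
\label{Z}
Z(\delta)&=(1-\kappa)\,\frac{\pi\kappa/2}{\sin(\pi\kappa/2)}\,
\exp\left(\frac1\pi\int_0^{\pi\kappa}\frac{t\,dt}{\sin t}\right).
\end{align}
Here $\gamma_E$ is Euler's constant. The last relation in Eq.~(\ref{main2}) has the form of the Witten--Veneziano formula~\cite{WV}, but no $1/N_c$ expansion is involved. It implies $\delta\simeq\mathcal D^2/(32\pi^2\chi_t)$, so the exponent is fixed by two quantities that can be measured on the lattice.

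\section{Removing the Sea Mesons}
\label{sea}

Every meson that contains a sea quark stays massive as $\chi_v\to0$. To separate these fields, we introduce a constant vacuum angle $\theta$ through the constraint $\Str\ln\hat U=-i\theta$ on the PQChPT field $\hat U$, and write
\begin{equation}
\hat U=\hat u\,e^{i\xi}\,\hat u,\qquad
\hat u=\mathrm{diag}\big(u,\;e^{-X/(2N)}\,1_N\big),\qquad
U=u^2,\qquad X=\Str\ln U+i\theta .
\end{equation}
The light field $U\in U(n|n)$ acts on the valence and ghost indices. The heavy field $\xi$ vanishes in that block and has a traceless sea block. Sources are coupled as $\bar q(s+\gamma_5p)q$ in the light block only.

The Lagrangian is invariant under $u\to g_Ruh^{-1}=hug_L^{-1}$ and $\xi\to h\xi h^{-1}$, where $g_{L,R}\in U(n|n)$ and $h$ acts trivially on sea indices. The sources transform as usual, and $\theta$ shifts so that $X$ is unchanged.

We now use the large-mass expansion~\cite{Smirnov}. It states that a Feynman integral is given asymptotically by a sum over the subgraphs that contain all heavy lines and whose components are one-particle irreducible in the light lines. Each such subgraph is Taylor expanded in its light masses and external momenta, and is inserted as a local vertex in the rest of the graph. The theorem concerns integrals and does not require unitarity.

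As in the matching of three-flavour onto two-flavour ChPT~\cite{GL}, these vertices form an effective Lagrangian for $U$. They can be computed in a background field $u$, where the Feynman rules and the Taylor expansion are covariant, so this Lagrangian has the symmetry just described. It also respects parity, $U\to U^{-1}$, $p\to-p$, $X\to-X$. Its terms are products of supertraces, since the Feynman rules produce no other contractions of the light indices.

Let a term contain $t$ supertraces, with each factor of $X$ counted as one. Let $\omega$ be the number of derivatives plus twice the number of sources, which is an even number. The term $X$ is odd under parity. Up to a constant and total derivatives, the allowed terms with $\omega+2t\leq4$ are therefore
\begin{equation}
\label{L0}
\mathcal L_0=\frac{F_*^2}{4}\Str\big(\partial_\mu U\partial_\mu U^{-1}\big)
-\frac{F_*^2B_b}{2}\Str\big[(s+p)U+(s-p)U^{-1}\big]-\frac{\chi_t}{2}X^2 .
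\end{equation}
This defines $F_*$ and the bare constant $B_b$ to all orders in the sea masses. All other vertices, including those of the Wess--Zumino--Witten type, have $\omega+2t\geq6$.

The last coefficient in Eq.~(\ref{L0}) is exactly the topological susceptibility. To see this, set $s=m_v$ and $p=0$. Every vacuum diagram of the effective theory then contains a closed index line, which gives $\Str1=0$. The vacuum energy is thus the Lagrangian at $U=1$, $X=i\theta$, and its second derivative at $\theta=0$ is $\chi_t$. The same vacuum energy is that of the unquenched theory, because the valence and ghost quarks cancel. From here on $\theta=0$.

\section{Power Counting in the Valence Mass}
\label{counting}

The $X^2$ term can be written as an average over a Gaussian field $\eta$,
\begin{equation}
\label{HS}
e^{\frac{\chi_t}{2}\int X^2}=\Big\langle e^{-\frac{F_*^2}{2}\int\eta X}\Big\rangle_\eta,\qquad
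\langle\eta(x)\eta(y)\rangle_\eta=\Delta\,\delta^{(d)}(x-y),\qquad
\Delta=\frac{4\chi_t}{F_*^4}.
\end{equation}
In four dimensions $\Delta=32\pi^2\delta$ is dimensionless. At fixed $\eta$, Eq.~(\ref{L0}) becomes an action $S_0$ which is $F_*^2$ times a single supertrace. We expand it around $U=1$, $s=m_v$, $p=0$, and treat $\eta$ as a vertex with one leg. Each vertex then carries a factor $F_*^2$. The propagator is a plain double line proportional to $F_*^{-2}(k^2+\chi_b)^{-1}$, with $\chi_b=2B_bm_v$.

Consider a contribution to the generating functional in which the sources form $r$ supertraces. The quantities $\Sigma_v$ and $C_{P,S}$ have $r=1$, and $D_{P,S}$ have $r=2$. Let the diagram have $I$ propagators, $V_0$ vertices from $S_0$, and further vertices labelled by $a$, with couplings $y_a$ of mass dimension $4-\omega_a$.

Draw each further vertex as $t_a$ separate nodes, one for each supertrace, and do not draw the contractions of $\eta$. If the resulting graph has $c$ components and $l$ loops, then
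\begin{equation}
V_0+\sum_at_a-I=c-l .
\end{equation}
Each component has at least one closed index line, and a closed index line without a source gives $\Str1=0$. A nonvanishing diagram therefore has $c\leq r$. Apart from powers of $\Delta$ and one factor of $B$ or $B_b$ for each source, its couplings are
\begin{equation}
F_*^{2(V_0-I)}\prod_ay_a=F_*^{2r}\left[F_*^{-2(r-c+l)}\prod_a\frac{y_a}{F_*^{2t_a}}\right].
\end{equation}
The bracket is independent of $m_v$ and has mass dimension $-2w$, where
\begin{equation}
\label{w}
w=(r-c)+l+\frac12\sum_a(\omega_a+2t_a-4).
\end{equation}

The momentum integrals contain only the scales $\chi_b$ and $k^2$. By dimensional analysis, the diagram is thus of relative order $\chi_v^w$, up to logarithms. Each term in Eq.~(\ref{w}) is a non-negative integer, and each further vertex contributes at least one. \emph{The leading power is therefore given by $r$ tree diagrams of $S_0$, averaged over $\eta$.} The average produces arbitrarily many momentum loops.

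The sum of the trees is the classical action. With at most two sources, the coefficient of each flavour structure can be read off from diagonal sources. The perturbative classical solution is then diagonal too. For one valence entry $U_{ii}=e^{\sigma}$ one finds
\begin{equation}
\label{H}
-S_0=\frac{F_*^2}{2}\Big(H-\int\eta\sigma\Big),\qquad
H=\int\Big[\tfrac12(\partial\sigma)^2+2B_b\,(s\cosh\sigma+p\sinh\sigma)\Big].
\end{equation}
Let $E_i$ be the stationary value of $H-\int\eta\sigma$ with the sources of flavour $i$. The generating functionals for $r=1$ and $r=2$ are
\begin{equation}
\label{W}
W_1\simeq\frac{F_*^2}{2}\langle E_1\rangle_\eta,\qquad
W_2\simeq\frac{F_*^4}{4}\Big(\langle E_1E_2\rangle_\eta-\langle E_1\rangle_\eta\langle E_2\rangle_\eta\Big).
\end{equation}
What remains is the classical equation $-\partial^2\sigma+\chi_b\sinh\sigma=\eta$ with a white-noise source. Physically, $\eta$ is proportional to the topological charge density at long distances.

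\section{Reduction to Two Dimensions}
\label{reduction}

In perturbation theory, a classical field driven by white noise is equivalent to a quantum field in two fewer dimensions~\cite{AIM,PS}. A rigorous construction for a $\cosh$ interaction with an added mass term is given in Ref.~\cite{BDV}. We include a diagrammatic proof, since the precise form of both correlators is needed.

The functional $-E_i$ is the sum of the tree diagrams of $H$, some of whose legs end on $\eta$. The average joins these legs in pairs, and each pair becomes a line $\Delta/(q^2+\chi_b)^2$. A term in $-\langle E_1\rangle_\eta$ is thus a connected diagram $\Gamma$ of the scalar theory $H$ together with a spanning tree $T$. The lines outside $T$ are squared and multiplied by $\Delta$. If vertices and their legs are labelled, every Wick contraction occurs exactly once with each of its spanning trees. The weight is therefore the usual symmetry factor of $\Gamma$, followed by a sum over $T$.

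In the same way, a term in $W_2$ is a connected diagram together with two disjoint trees $T_1$ and $T_2$. These trees cover all vertices and contain one source each.

Let $\Gamma$ have $L$ loops and at most two sources, with momentum $k$ flowing between them. With ordinary propagators, its integral in $d$ dimensions is
\begin{equation}
I_d(k^2)=\frac{1}{(4\pi)^{Ld/2}}\int_0^\infty\prod_ed\alpha_e\;\mathcal U^{-d/2}
\exp\Big(-\chi_b\sum_e\alpha_e-k^2\,\frac{\mathcal V}{\mathcal U}\Big),
\end{equation}
where the Symanzik polynomials are
\begin{equation}
\mathcal U=\sum_T\prod_{e\notin T}\alpha_e,\qquad
\mathcal V=\sum_{T_1,T_2}\;\prod_{e\notin T_1\cup T_2}\alpha_e .
\end{equation}
Squaring the line $e$ inserts a factor $\alpha_e$. The sum over $T$ therefore inserts $\Delta^L\mathcal U$, and the sum over $T_1,T_2$ inserts $\Delta^{L+1}\mathcal V$. The two sums equal, respectively,
\begin{equation}
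\label{shift}
g^LI_{d-2}(k^2)\qquad\text{and}\qquad-\Delta\,\frac{d}{dk^2}\,g^LI_{d-2}(k^2),
\qquad\text{with}\quad g=\frac{\Delta}{4\pi}=8\pi\delta .
\end{equation}

The first expression is the contribution of $\Gamma$ to $g\ln\int[d\sigma]\,e^{-H/g}$ in $d-2$ dimensions. At $s=m_v$ and $p=0$ this is the sinh-Gordon model. Differentiating $W_1$ with respect to the sources, and including the factor $i$ in $P_{ij}$, gives
\begin{equation}
\label{dictionary}
\begin{gathered}
\Sigma_v\simeq F_*^2B_b\,\langle\cosh\sigma\rangle,\\
C_P\simeq\frac{2F_*^2B_b^2}{g}\,\langle\sinh\sigma\,\sinh\sigma\rangle(k^2),\qquad
C_S\simeq-\frac{2F_*^2B_b^2}{g}\,\langle\cosh\sigma\,\cosh\sigma\rangle(k^2).
\end{gathered}
\end{equation}
The right-hand sides are connected sinh-Gordon correlators in momentum space. The sign of $C_S$ is that of the negative scalar correlator found at one loop in the quenched theory~\cite{Bardeen}.

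The second expression in Eq.~(\ref{shift}), inserted in $W_2$, gives $D_{P,S}\simeq\frac12F_*^2\Delta\,dC_{P,S}/dk^2$. Since $\frac12F_*^2\Delta=2\chi_t/F_*^2$, this is the first relation in Eq.~(\ref{main2}).

A line whose removal disconnects $\Gamma$ belongs to every spanning tree. The reduction thus holds separately for the one-particle irreducible parts, and so does the counting of Sect.~\ref{counting}. These parts are analytic near $k^2=-\chi_b$, so the relations carry over to the position and residue of the resummed pole. Comparison with Eq.~(\ref{poles}) then gives $\mathcal D\simeq-2\chi_t/F_*^2$.

\section{The Solution to All Orders}
\label{solution}

In two dimensions the only divergences come from lines that begin and end on the same vertex. They are removed by normal ordering at a mass $\mu$~\cite{Coleman}, which replaces $B_b$ by
\begin{equation}
\label{Bstar}
B_*(\mu)=B_b\exp\left(\frac g2\int\frac{d^{d-2}q}{(2\pi)^{d-2}}\,\frac{1}{q^2+\mu^2}\right).
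\end{equation}

By Eq.~(\ref{dictionary}), $M$ is the mass of the sinh-Gordon particle. Write $\langle\sigma\sigma\rangle=gZ/(k^2+M^2)+\cdots$. The field equation $\partial^2\sigma=2B_bm_v\sinh\sigma$ shows that the residue of $C_P$ is $ZF_*^2M^4/(2m_v^2)$, and hence $F_v^2\simeq ZF_*^2$.

The constants $F_*$ and $B_*(\mu)$ are finite at $d=4$. Indeed, $Z$ and $M^2/(2B_*m_v)$ have the form $1+\order(g)$ with finite coefficients, and $g$ starts at one-loop order in the chiral expansion. Since $\chi_t$, $F_v$ and $M$ are finite in renormalized PQChPT, the claim follows by induction on the order.

We may now set $d=4$. Eq.~(\ref{Bstar}) gives $B_*(\mu)\propto\mu^{-2\delta}$, so $M_0$ in Eq.~(\ref{delta}) is the solution of $M_0^2=2B_*(M_0)m_v$. With normal ordering at $\mu=M_0$, the model contains no other scale. Therefore $M^2/M_0^2$, $Z$ and $\chi_b\langle\cosh\sigma\rangle/M^2$ depend on $\delta$ only. Integrability has not been used up to this point.

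These three functions follow from three published exact results. They refer to the action
\begin{equation}
\int d^2x\left[\frac{(\partial\sigma)^2}{16\pi\delta}+2\hat\mu\cosh\sigma\right],
\end{equation}
with the exponentials normalized by $\langle e^{\sigma(x)}e^{-\sigma(0)}\rangle=|x|^{4\delta}$ at $\hat\mu=0$. Our $\delta$ and $\kappa$ are the $b^2$ and $p$ of Ref.~\cite{Zam00}.
\begin{itemize}
\item The particle mass is given by~\cite{Zam95,Zam00}
\begin{equation}
\label{massmu}
\pi\hat\mu\,\frac{\Gamma(\delta)}{\Gamma(1-\delta)}=
\left[\frac{M}{8\sqrt\pi}\,\kappa^\kappa(1-\kappa)^{1-\kappa}\,
\Gamma\Big(\frac{1-\kappa}{2}\Big)\Gamma\Big(\frac\kappa2\Big)\right]^{2+2\delta}.
\end{equation}
\item The vacuum energy density is $\mathcal E=M^2/(8\sin\pi\kappa)$~\cite{DdV}.
\item The wave function renormalization is Eq.~(\ref{Z})~\cite{KW,BK}. In Ref.~\cite{BK} it is written for the sine-Gordon model, whose perturbation series is ours with $\delta\to-\delta$. The parameter $\nu$ used there corresponds to $-\kappa$.
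\end{itemize}

It remains to relate $\hat\mu$ to $M_0$. The free propagator of mass $M_0$ is $4\delta K_0(M_0|x|)$, which behaves as $-4\delta\ln(M_0|x|e^{\gamma_E}/2)$ at short distances. An exponential normal ordered at $M_0$ is therefore $(M_0e^{\gamma_E}/2)^{2\delta}$ times the one normalized above. Comparison with $H/g$ gives
\begin{equation}
16\pi\delta\,\hat\mu=M_0^{2+2\delta}\,(e^{\gamma_E}/2)^{2\delta}.
\end{equation}
We insert this in Eq.~(\ref{massmu}), raise both sides to the power $1-\kappa$ and use $\delta(1-\kappa)=\kappa$. The result is $M^2=fM_0^2$, with $f$ as in Eq.~(\ref{f}). Finally,
\begin{equation}
\chi_b\langle\cosh\sigma\rangle=g\,\hat\mu\,\frac{d\mathcal E}{d\hat\mu}
=\frac{8\pi\delta}{1+\delta}\,\mathcal E=M^2\,\frac{\pi\kappa}{\sin\pi\kappa}.
\end{equation}
Together with Eq.~(\ref{dictionary}), this completes the derivation of Eq.~(\ref{main1}).

The spectral density of the Dirac operator in the unquenched theory is $\rho(\lambda)=\pi^{-1}\mathrm{Re}\,\Sigma_v$, evaluated at $m_v=i\lambda+0$~\cite{OTV}. Since $\Sigma_v\propto m_v^{-\kappa}$, continuing each order of the expansion gives, for small $\lambda>0$,
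\begin{equation}
\label{rho}
\rho(\lambda)\simeq\frac{F_*^2B_*(\mu)}{\pi}\,f(\delta)\,\frac{\pi\kappa/2}{\sin(\pi\kappa/2)}
\left(\frac{2B_*(\mu)\lambda}{\mu^2}\right)^{-\kappa}.
\end{equation}
The term of first order in $\delta$ is the logarithm of Ref.~\cite{OTV}.

The Lagrangian of quenched ChPT~\cite{BG1} already has the form reached in Sect.~\ref{sea}. All the results therefore hold there too, with $\chi_t$ the susceptibility of the pure gauge theory.

\section{Two and Three Loops}
\label{loops}

The expansions of Eqs.~(\ref{f}) and~(\ref{Z}) begin with
\begin{equation}
\label{series}
\begin{aligned}
\ln f&=-\frac{\pi^2}{6}\,\delta^2+\Big(\frac{\pi^2}{3}-\frac76\zeta(3)\Big)\delta^3+\cdots,\\
\ln Z&=-\Big(\frac12-\frac{\pi^2}{24}\Big)\delta^2+\Big(\frac23-\frac{\pi^2}{36}\Big)\delta^3+\cdots.
\end{aligned}
\end{equation}
The normalization can be checked with two-dimensional diagrams. At unit mass, the two-loop self-energy is $-g^2J(k^2)/6$, where the sunset integral has $J(-1)=1/64$ and $J'(-1)=-(12-\pi^2)/(256\pi^2)$. This reproduces both $\delta^2$ terms, as in Ref.~\cite{KW}. The first correction to $2m_v\Sigma_v/(F_*^2M_0^2)$ is
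\begin{equation}
-\frac{g^3}{48(2\pi)^3}\int_0^\infty dr\,rK_0^4(r)=-\frac76\zeta(3)\,\delta^3,
\end{equation}
in agreement with the expansion of $f\,\pi\kappa/\sin\pi\kappa$.

For the comparison with PQChPT we take degenerate sea quarks, with lowest order squared meson mass $\chi_s$. We use the notation
\begin{equation}
x=\frac{\chi_s}{F^2},\quad\pi_{16}=\frac1{16\pi^2},\quad
\ell_s=\ln\frac{\chi_s}{\mu^2},\quad\ell_h=\ln\frac{\chi_s}{2\mu^2},\quad\ell=\ln\frac{\chi_v}{\chi_s}.
\end{equation}
The one-loop mass and decay constant~\cite{Sharpe97,SS} and the one-loop susceptibility~\cite{MC} give, up to relative order $x^2$,
\begin{equation}
\label{nlo}
\begin{aligned}
F_*/F&=1+x\big[4NL_4^r-\tfrac N4\pi_{16}\ell_h\big],\\
B_*(\mu)/B&=1+x\big[8N(2L_6^r-L_4^r)-\tfrac1N\pi_{16}\big],\\
2N\chi_t/(F^2\chi_s)&=1+x\big[16(NL_6^r+NL_7^r+L_8^r)-\tfrac{N^2-1}{N}\pi_{16}\ell_s\big].
\end{aligned}
\end{equation}
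It follows that
\begin{equation}
\label{deltanlo}
\delta=\frac{\pi_{16}x}{N}\Big\{1+x\Big[16N(L_6^r+L_7^r-L_4^r)+16L_8^r
+\pi_{16}\Big(\frac{\ell_s}{N}-N\ln2\Big)\Big]+\order(x^2)\Big\}.
\end{equation}
This is independent of $\mu$, as it must be, because $\mu\,d/d\mu$ of the combination of LECs equals $2\pi_{16}/N$.

Two comparisons with the two-loop calculations test the derivation. First, for $N=3$, Eqs.~(\ref{main1}) and~(\ref{nlo}) predict that the products of sea and valence logarithms in $M^2/\chi_v$ are
\begin{equation}
\pi_{16}^2x^2\big(\tfrac89\ell_s-\ell_h\big)\ln(\chi_v/\mu^2).
\end{equation}
This agrees with the terms $\chi_4\big[\frac89\bar A(\chi_4)-2\bar A(\chi_{14})\big]\bar B(\chi_1,\chi_1;0)/F^4$ of Ref.~\cite{BDL1}, in the notation used there.

Second, the two-loop decay constant for $N=2$, Eq.~(18) of Ref.~\cite{BL2}, has no $\ln\chi_v$ left in the limit, as predicted. One term with only light propagators survives in $F_v/F$. It is the derivative of a sunset integral with two squared propagators, and Eq.~(\ref{shift}) turns it into
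\begin{equation}
\label{H5}
\frac{\chi_s^2\chi_v^2}{4F^4}\,H^{F\prime}(5,\chi_v,\chi_v,\chi_v,\chi_v)
=\frac{16\pi^2}{3}\,\delta^2J'(-1)=-\Big(\frac14-\frac{\pi^2}{48}\Big)\delta^2 .
\end{equation}
This is the $\delta^2$ term of $\sqrt Z$.

We now turn to three loops. Eq.~(\ref{main1}) can be written as
\begin{equation}
\label{master}
M^2/\chi_v\simeq(1+a_1+a_2+\cdots)\,e^{-(\kappa_1+\kappa_2+\cdots)\ell},
\end{equation}
where a subscript $j$ denotes the term of order $x^j$, and no coefficient depends on $\chi_v$. The three-loop, or $\order(p^8)$, contribution is therefore
\begin{equation}
\label{threeloopmass}
-\frac{\kappa_1^3}{6}\,\ell^3+\Big(\kappa_1\kappa_2+\frac{a_1\kappa_1^2}{2}\Big)\ell^2
-\big(\kappa_3+a_1\kappa_2+a_2\kappa_1\big)\,\ell+a_3,
\end{equation}
with $\kappa_1=\delta_1$, $\kappa_2=\delta_2-\delta_1^2$ and $\kappa_3=\delta_3-2\delta_1\delta_2+\delta_1^3$. Here
$a_1=x[8N(2L_6^r-L_4^r)-\pi_{16}(1+\ell_s)/N]$, and $a_2$ is the $\ell$-independent term of the known two-loop mass~\cite{BDL1,BL2} at leading power.

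The coefficient $\delta_3$ requires $F_*$ and $\chi_t$ only at two loops. We give both for $N=2$. The constant $F_*$ is the $\chi_v\to0$ limit of Eqs.~(15)--(18) of Ref.~\cite{BL2}, with the term~(\ref{H5}) removed. Two other sunset integrals remain, with coefficients $-\chi_s/8$ and $-3\chi_s/8$. At zero momentum they are, respectively~\cite{ABT},
\begin{equation}
\begin{aligned}
H^F(0,\tfrac{\chi_s}2,\tfrac{\chi_s}2;0)&=\pi_{16}^2\chi_s\big[\ell_h^2-\ell_h+\tfrac32+\tfrac{\pi^2}{12}\big],\\
H^F(\tfrac{\chi_s}2,\tfrac{\chi_s}2,\chi_s;0)&=\pi_{16}^2\chi_s\big[\tfrac12(\ell_s+\ell_h)^2-\ell_s-\ell_h+3+\tfrac{\pi^2}{6}-2G\big],
\end{aligned}
\end{equation}
where $G$ is Catalan's constant. The coefficient of $x^2$ in $F_*/F$ is then
\begin{equation}
\label{F2}
\begin{aligned}
&\pi_{16}^2\Big[-\tfrac1{16}\ell_h^2-\tfrac38\ell_s\ell_h+\tfrac38\ell_s+\tfrac56\ell_h+\tfrac34G-\tfrac{215}{192}\Big]
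-32(L_4^r)^2+16K_{21}^r+32K_{22}^r\\
&+\pi_{16}\Big[(2\ell_h-1)L_0^r+24\ell_sL_1^r+(6\ell_s-3)L_2^r+(5\ell_h-\tfrac12)L_3^r+(4\ell_h-12\ell_s)L_4^r\\
&\qquad\quad+2(1+\ell_h)(4L_4^r+L_5^r-8L_6^r-2L_8^r)\Big].
\end{aligned}
\end{equation}
The coefficient of $x^2$ in $4\chi_t/(F^2\chi_s)$ is, from Eq.~(37) of Ref.~\cite{GV},
\begin{equation}
\label{chi2}
16(3c_{10}^r+6c_{11}^r+2c_{17}^r+4c_{18}^r+4c_{19}^r)
+\pi_{16}\big[(6l_7-9l_3^r)\ell_s-3l_3^r\big]
-\pi_{16}^2\big[\tfrac98\ell_s^2+\tfrac34\ell_s\big].
\end{equation}
The relation of these two-flavour LECs to the partially quenched ones is described in Ref.~\cite{BL2}. Inserting Eqs.~(\ref{nlo}), (\ref{F2}) and~(\ref{chi2}) in Eq.~(\ref{delta}) gives $\delta_3$.

All logarithms in Eq.~(\ref{threeloopmass}) are thus fixed without any $\order(p^8)$ LEC, and only $a_3$ requires a three-loop matching. By Eq.~(\ref{master}), the same input fixes the three highest powers of $\ell$ at every higher order.

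\section{Conclusions}

At leading power in the valence mass, the scalar and pseudoscalar two-point functions of PQChPT are those of the two-dimensional sinh-Gordon model. The meson mass, the decay constant, the condensate and the double pole are thereby known to all loop orders in terms of $\chi_t$ and two matching constants. The Gell-Mann--Oakes--Renner relation is replaced by
\begin{equation}
\frac{2m_v\Sigma_v}{F_v^2M^2}\simeq\frac{\pi\kappa}{Z(\delta)\sin\pi\kappa}.
\end{equation}
For physical sea quarks, $\chi_t^{1/4}\approx75$~MeV~\cite{GV} gives $\delta\approx0.006$, and the effects are small. They grow with the sea masses. At $\delta=0.2$, a value typical of quenched simulations, the ratio above is about $1.05$.

The results hold order by order in the chiral expansion, in infinite volume and for degenerate valence quarks. No bound on the sum over all orders of the power-suppressed terms is claimed. The closed forms in Eq.~(\ref{main1}) rest on the quoted solution of the sinh-Gordon model, whereas the equivalence, the exponent and Eq.~(\ref{main2}) are independent of it.

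\end{document}
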